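\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\title[Nodal solutions for the $Q$-curvature equation]{A least-energy nodal solution for the constant $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
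\subjclass[2020]{53C18, 35J30, 58J05, 58E05}
\keywords{$Q$-curvature, GJMS operators, Paneitz operator, nodal solutions, variational methods.}

\begin{document}

\begin{abstract}
Let $P_g$ be the GJMS operator of order $2k\geq4$ on a closed Riemannian manifold $(M,g)$ of dimension $n$. Assume that $P_g$ is coercive and has a positive Green function. We study the conformally invariant equation
\[
P_gu=|u|^{\frac{4k}{n-2k}}u\quad\text{on }M,
\]
whose positive solutions define metrics of constant $Q$-curvature. Mazumdar and V\'etois found a least-energy positive solution when $n\geq2k+4$ and $M$ is not locally conformally flat. We prove that the same hypotheses give a least-energy sign-changing solution, except possibly when $n=2k+8$. No symmetry is assumed. Minimization of the second conformal eigenvalue had reached the dimensions $n\geq2k+9$. In the new range $2k+4\leq n\leq2k+7$ we obtain at least $\lceil n/2\rceil$ pairs of sign-changing solutions.
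\end{abstract}

\maketitle

\section{An overview and the statement of the main results}

Let $k\geq2$ be an integer and let $(M,g)$ be a closed connected Riemannian manifold of dimension $n>2k$. Denote by $P=P_g$ the conformally covariant operator with leading part $(-\Delta_g)^k$ constructed by Graham, Jenne, Mason and Sparling \cite{GJMS}. For $k=2$ it is the Paneitz operator. We study the equation
\begin{equation}\label{P}
Pu=|u|^{p-2}u\quad\text{on }M,\qquad p:=\frac{2n}{n-2k}.
\end{equation}
If $u$ is a positive solution, the metric $u^{4/(n-2k)}g$ has constant $Q$-curvature of order $2k$. A sign-changing, or nodal, solution defines a generalized metric that degenerates on its zero set. Solutions are the critical points of
\[
J(u):=\frac12\int_MuPu\,dv_g-\frac1p\int_M|u|^p\,dv_g,\qquad u\in H^k(M).
\]
We put $\mu_1:=\inf_{u\neq0}\max_{t\geq0}J(tu)$ and write $\mu_\infty$ for the same quantity on the round sphere, that is, for the energy of one bubble. A sign-changing solution is said to have \emph{least energy} if it minimizes $J$ among all sign-changing solutions.

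Our aim is to find such a solution on manifolds without symmetries. We first review what is known.
\smallskip

As in the Yamabe problem, $\mu_1$ is attained when $P$ is coercive and $\mu_1<\mu_\infty$. If $n\geq2k+4$ and $M$ is not locally conformally flat, a bubble of scale $\la$ centered at a point where the Weyl tensor $W$ is nonzero has energy less than $\mu_\infty$, by an amount of order at least $\la^4$. This was shown by Esposito and Robert \cite{ER} for $k=2$ and by Mazumdar and V\'etois \cite{MV} for every $k$. The minimizer has a sign if the Green function of $P$ is positive. Geometric conditions for this positivity when $k=2$ were found in \cite{GM,HY,GHL}. For positive solutions in lower dimensions and on locally conformally flat manifolds, see \cite{MV,MN}.
\smallskip

For the second-order equation, Ammann and Humbert \cite{AH} obtained a nodal solution by minimizing the second eigenvalue of the conformal Laplacian. Their test function is the difference of a ground state and a bubble. Its energy falls below the compactness threshold $\mu_1+\mu_\infty$ when $n\geq11$ and $W\not\equiv0$. Premoselli and V\'etois \cite{PV2} showed that the restriction on $n$ cannot be removed: for $n\leq10$ and metrics near the round one, no nodal solution has energy at most $\mu_1+\mu_\infty$.

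For $k\geq2$, nodal solutions have been found in the presence of symmetries: on the sphere by Bartsch, Schneider and Weth \cite{BSW}, for Paneitz-type equations by Julio-Batalla and Petean \cite{JP}, and recently for every order by Fern\'andez \cite{Fe}. Without symmetries, the closest result is due to Humbert, Petrides and Premoselli \cite{HPP}. They proved that the second conformal eigenvalue of a coercive $P$ is attained when $W\not\equiv0$ and $n\geq2k+9$, and they related extremals of conformal eigenvalues to nodal solutions. The bound on $n$ has the same origin as in \cite{AH}. The interaction between a ground state and a bubble has order $\la^{(n-2k)/2}$, and it must be smaller than $\la^4$. When $n\leq2k+7$ the interaction dominates, so this test function gives no information.
\smallskip

A related question is treated in the recent work of Clapp, Pellacci and Pistoia \cite{CPP} on the Yamabe problem with boundary. They need a Palais--Smale sequence that stays away from the cones of positive and of negative functions, and they have no invariant neighborhood of those cones. Their idea is to use minimax families that are forced to meet the nodal Nehari set, and to apply a quantitative deformation lemma whose hypothesis is needed only away from the cones. We follow them in using families that meet a nodal Nehari set, here for operators of higher order and for energies between $\mu_1+\mu_\infty$ and $2\mu_\infty$.

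Throughout the paper $M$ is assumed to be \emph{positive}: $P$ is coercive and its Green function is positive. These are the hypotheses of \cite{MV}. They hold, for instance, on Einstein manifolds of positive scalar curvature.

\begin{theorem}\label{main}
Assume that $M$ is not locally conformally flat, that $n\geq2k+4$ and that $n\neq2k+8$. Then \eqref{P} has a least-energy sign-changing solution.
\end{theorem}

\begin{theorem}\label{multi}
Assume that $M$ is not locally conformally flat and that $2k+4\leq n\leq2k+7$. Then \eqref{P} has at least $\lceil n/2\rceil$ pairs $\pm u$ of sign-changing solutions with $J(u)<2\mu_\infty$. If $2\mu_1\geq\mu_\infty$, it has at least $n$ such pairs.
\end{theorem}

For $k=2$ and $n\geq6$, a manifold with positive Yamabe invariant and coercive Paneitz operator is positive in our sense \cite{GHL,GM}. This gives the following statement.

\begin{corollary}
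Let $n\geq8$, $n\neq12$. If $(M,g)$ is not locally conformally flat, its Yamabe invariant is positive and its Paneitz operator $P$ is coercive, then $Pu=|u|^{8/(n-4)}u$ has a least-energy sign-changing solution.
\end{corollary}

As far as we know, these are the first existence results for nodal solutions of \eqref{P} that cover general positive, non-locally conformally flat manifolds of dimension less than $2k+9$. The case $n\geq2k+9$ of Theorem \ref{main} is essentially contained in \cite{HPP}; we include it because our method gives it in a few lines. We do not settle the dimension $2k+8$; see Remark \ref{rem}.

Two obstacles separate our situation from that of \cite{CPP}. The positive part of a function in $H^k(M)$ need not lie in $H^k(M)$, so the usual nodal Nehari set is not available. More seriously, above $\mu_1+\mu_\infty$ a Palais--Smale sequence may be a bubble minus a positive solution. Such a sequence is far from both cones in $H^k(M)$, yet its weak limit has a sign.

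The proof has three steps. First, we replace the nonlinearity by $((u-a)^+)^{p-1}-((-u-b)^+)^{p-1}$ and treat the shifts $a,b\geq0$ as additional variables. A nodal Nehari set is defined through the Green function, and the energy is penalized so that $a$ increases when the positive part is small in $L^{p-1}$, and likewise for $b$. A deformation then produces a Palais--Smale sequence whose weak limit changes sign and solves the shifted equation (Proposition \ref{PS}). Second, a blow-up analysis shows that the shifts vanish (Proposition \ref{compact}). Here the dominance of the interaction for $n\leq2k+7$ works in our favor. Third, we build a sphere of dimension $n+1$ out of pairs of bubbles with disjoint supports, on which the energy is less than $2\mu_\infty$.

Several other ideas are borrowed. The location of Palais--Smale sequences goes back to Ghoussoub and Preiss \cite{GP}, and adding a variable to the functional to obtain better sequences goes back to Jeanjean \cite{Je}. Nodal sets defined through the Green operator appear in \cite{We,BSRT}. The family of pairs of bubbles and the counting of levels follow Clapp and Weth \cite{CW} and V\'etois \cite{Ve}; that count, by itself, does not tell nodal solutions from positive ones. Step 5 of Proposition \ref{compact} uses the normalization of the error introduced in \cite{CL,Ma}. For $k=1$ and $a=b=0$, the obstruction found there is the one in \cite{PV1}.

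Section 2 contains the variational setting. The Palais--Smale sequences are constructed in Section 3, and the blow-up analysis is done in Section 4. Section 5 combines them into an existence criterion, which is verified in Section 6. The Appendix proves the estimates for a single bubble.

\section{The variational setting}

We write $|\cdot|_r$ for the $L^r$ norm, $d$ for the distance in $M$, and $t^+:=\max\{t,0\}$. Integrals over $M$ are taken with respect to $dv_g$. Set
\[
\gamma:=\frac{n-2k}{2},\qquad q:=\frac p{p-1},
\]
so that $\gamma p=n$, $\gamma(p-2)=2k$, $\frac2q=1+\frac{2k}n$ and $\frac12-\frac1p=\frac kn$. We give $H:=H^k(M)$ the inner product $\langle u,v\rangle:=\int_MuPv$ and its norm $\|\cdot\|$. Let $K:=P^{-1}$, let $G$ be its kernel, and let $K_0$ be the convolution in $\R^n$ with the fundamental solution $b_{n,k}|x|^{2k-n}$ of $(-\Delta)^k$. Denote by $S_M$ the best constant in $S_M|u|_p^2\leq\|u\|^2$, by $S$ the corresponding constant in $\R^n$, and put $A:=S^{n/2k}$. Then
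\[
\mu_1=\tfrac knS_M^{n/2k},\qquad\mu_\infty=\tfrac knA.
\]
Let $U(x):=(1+c_{n,k}|x|^2)^{-\gamma}$, where $c_{n,k}>0$ is such that $(-\Delta)^kU=U^{p-1}$. Put $U_\la:=\la^{-\gamma}U(\cdot/\la)$ and $Z:=\partial_\la U_\la|_{\la=1}$. We have $\int U^p=A$. The following facts are known.

\begin{itemize}
\item[(F1)] $|\nabla_x^iG(x,x')|\leq Cd(x,x')^{2k-n-i}$ for $i=0,1,2$, and $d^{\,n-2k}G\to b_{n,k}$ uniformly as $d\to0$; see \cite[Appendix B]{MP}. As $M$ is positive, $G$ has a positive lower bound.
\item[(F2)] $\int hK_0h\leq S^{-1}|h|_q^2$ for $h\in L^q(\R^n)$ \cite{Lieb}. The nontrivial nonnegative solutions of $Y=K_0(Y^{p-1})$ in $L^p(\R^n)$ are the translates of the functions $U_\la$ \cite{CLO}.
\item[(F3)] The solutions of $\psi=K_0((p-1)U^{p-2}\psi)$ in $D^{k,2}(\R^n)$ are spanned by $Z,\partial_1U,\dots,\partial_nU$ \cite{BWW}.
\item[(F4)] If $u_j\rightharpoonup0$ in $H$, then $|u_j|_p^2\leq S^{-1}\|u_j\|^2+o(1)$. Weak solutions of $Pu=f(u)$, with $f\in C^1(\R)$ and $|f(u)|\leq|u|^{p-1}$, are of class $C^{2k}$. See \cite{Maz1}.
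\end{itemize}
Statement (F3) also applies to bounded solutions. Indeed, if $|\psi|\leq C(1+|x|)^{-\tau}$ with $\tau\geq0$, the equation gives the same bound with any exponent less than $\min\{\tau+2k,n-2k\}$. After finitely many steps $\psi\in L^p$, and then $\psi\in D^{k,2}$.

For $y\in L^p(M)$, $y\geq0$, define
\[
m(y):=\int_My^p,\qquad D(y):=\int_My^{p-1}K(y^{p-1})=\|K(y^{p-1})\|^2.
\]

\begin{lemma}\label{mass}
$(a)$ $D(y)\leq S_M^{-1}m(y)^{1+2k/n}$. In particular, $\frac knm(y)\geq\mu_1$ if $0<m(y)\leq D(y)$.

$(b)$ If $(y_j)$ is bounded in $L^p(M)$ and $\int_My_j^{p-1}\to0$, then $D(y_j)\leq S^{-1}m(y_j)^{1+2k/n}+o(1)$. If also $0<m(y_j)\leq D(y_j)$, then $\liminf\frac knm(y_j)\geq\mu_\infty$.
\end{lemma}

\begin{proof}
With $u:=K(y^{p-1})$ we have $\|u\|^2=D(y)\leq m(y)^{1/q}|u|_p$, which gives $(a)$. In case $(b)$, $y_j^{p-1}\rightharpoonup0$ in $L^q(M)$. Hence $K(y_j^{p-1})\rightharpoonup0$ in $H$, and we use (F4). The last assertion follows because $m(y_j)$ is bounded away from zero, by $(a)$.
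\end{proof}

Given $w\in H$ and $a,b\geq0$, we always write
\[
y:=(w-a)^+,\qquad z:=(-w-b)^+.
\]
The functional
\[
I(w,a,b):=\tfrac12\|w\|^2-\tfrac1p\big(m(y)+m(z)\big)
\]
is of class $C^2$ on $H\times\R^2$, and $I(w,0,0)=J(w)$. Its derivatives are
\[
\nabla_wI=w-K(y^{p-1}-z^{p-1}),\qquad\partial_aI=\int_My^{p-1},\qquad\partial_bI=\int_Mz^{p-1}.
\]
Thus $\nabla_wI=0$ if and only if
\begin{equation}\label{shifted}
Pw=y^{p-1}-z^{p-1}.
\end{equation}
Let $\N$ be the set of $(w,a,b)$ with $w\neq0$, $a,b\geq0$ and $\langle\nabla_wI,w\rangle=0$. On $\N$,
\begin{equation}\label{nehari}
\|w\|^2=m(y)+m(z)+a\int_My^{p-1}+b\int_Mz^{p-1}\leq|w|_p^p.
\end{equation}
Consequently, on $\N$ the norm $\|w\|$ is bounded away from zero and
\begin{equation}\label{coercive}
I(w,a,b)\geq\tfrac kn\|w\|^2\geq\tfrac kn\big(m(y)+m(z)\big).
\end{equation}
The role of the nodal Nehari set is played by
\[
\E:=\{(w,a,b)\in\N:\ 0<m(y)\leq D(y),\ \ 0<m(z)\leq D(z)\}.
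\]
Since $G>0$, every solution of \eqref{shifted} satisfies
\begin{equation}\label{sub}
y\leq K(y^{p-1}),\qquad z\leq K(z^{p-1}),
\end{equation}
so it belongs to $\E$ if $y\neq0$ and $z\neq0$. In particular, every sign-changing solution of \eqref{P} has energy at least $2\mu_1$.

Let $\Sigma$ be the unit sphere of $H$ and $\X:=\Sigma\times[0,\infty)^2$. For $\zeta=(u,a,b)\in\X$, the function
\[
t\mapsto\frac1t\int_M\Big[((tu-a)^+)^{p-1}-((-tu-b)^+)^{p-1}\Big]u
\]
increases from $0$ to $\infty$ on $(0,\infty)$, strictly where it is positive. So there is a unique $t_\zeta>0$ with $\pi(\zeta):=(t_\zeta u,a,b)\in\N$, and it maximizes $t\mapsto I(tu,a,b)$. On $\N$ we have $\partial_w^2I[w,w]\leq(2-p)\|w\|^2<0$, so $\zeta\mapsto t_\zeta$ is $C^1$. Therefore $E:=I\circ\pi$ is $C^1$, with locally Lipschitz derivatives
\begin{equation}\label{gradE}
\nabla_uE=t_\zeta\,(\nabla_wI)\circ\pi,\qquad\partial_aE=(\partial_aI)\circ\pi,\qquad\partial_bE=(\partial_bI)\circ\pi.
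\end{equation}
The involution $(u,a,b)\mapsto(-u,b,a)$ acts freely on $\X$ and preserves $E$. The words \emph{symmetric} and \emph{odd} refer to it. The genus $\gen(X)$ of a compact symmetric set is the least $\nu$ for which there is an odd continuous map $X\to\R^\nu\setminus\{0\}$.

We call a pair $(\bar c,\nu_0)$ \emph{admissible} if
\[
\text{(A)}\quad\bar c<\mu_1+\mu_\infty\text{ and }\nu_0=2,\qquad\text{or}\qquad\text{(B)}\quad\bar c<2\mu_\infty\text{ and }\nu_0=3.
\]

\begin{lemma}\label{link}
Let $(\bar c,\nu_0)$ be admissible. There is $a_0>0$ such that every compact symmetric set $X\subset\{E\leq\bar c\}$ with $\gen(X)\geq\nu_0$ contains a point $\zeta=(u,a,b)$ with $\pi(\zeta)\in\E$ and $a,b\leq a_0$.
\end{lemma}

\begin{proof}
Put $\theta(y):=D(y)/m(y)$ and $\theta(0):=0$. This function is continuous on the nonnegative functions of $L^p(M)$, by Lemma \ref{mass}$(a)$. The functions $\theta(y)-\theta(z)$ and $a-b$, evaluated at $\pi(\zeta)$, are odd. So $X$ contains a point where $\theta(y)=\theta(z)=:\theta$ and where, in case (B), also $a=b$. On $\N$ we have $\|w\|^2=\langle K(y^{p-1}-z^{p-1}),w\rangle$. Using the Cauchy--Schwarz inequality, $G>0$ and \eqref{nehari}, we get
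\[
\|w\|^2\leq\|K(y^{p-1}-z^{p-1})\|^2\leq D(y)+D(z)=\theta\big(m(y)+m(z)\big)\leq\theta\|w\|^2.
\]
Hence $\theta\geq1$, and $\pi(\zeta)\in\E$.

Suppose that $a_j\to\infty$ along a sequence of such points. By \eqref{nehari} and \eqref{coercive}, $a_j\int y_j^{p-1}\leq\frac nk\bar c$, so $\int y_j^{p-1}\to0$. Lemma \ref{mass} and \eqref{coercive} give $\bar c\geq\mu_\infty+\mu_1$. In case (B) we also have $\int z_j^{p-1}\to0$, and they give $\bar c\geq2\mu_\infty$. Both are contradictions. The same argument bounds $b$.
\end{proof}

We end this section with the bubbles on $M$. The construction of conformal normal coordinates \cite[Section 5]{LP} gives positive functions $\Lambda_\xi$, depending smoothly on $\xi\in M$, with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that $g_\xi:=\Lambda_\xi^{4/(n-2k)}g$ satisfies $\det g_\xi=1+O(|x|^{n+5})$ in its normal coordinates $x$ at $\xi$. Fix $r_0>0$ less than the injectivity radii of all the $g_\xi$. By a \emph{cut-off} we mean a function $\chi\in C_c^\infty([0,r_0))$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Define
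\[
B^\chi_{\xi,\la}:=\Lambda_\xi\,\chi(|x|)\,U_\la(x).
\]
This function depends continuously on $(\xi,\la)$ in $H$. It equals $\la^{-\gamma}$ at $\xi$, its gradient vanishes there, and
\begin{equation}\label{Bbound}
0\leq B^\chi_{\xi,\la}\leq C\la^\gamma(\la+d(\xi,\cdot))^{-2\gamma}.
\end{equation}

\begin{lemma}\label{bubble}
Let $B:=B^\chi_{\xi,\la}$. The following hold as $\la\to0$, uniformly for $\xi\in M$ and for $\chi$ on the segment between two fixed cut-offs.

$(a)$ $|PB-B^{p-1}|\leq C\la^\gamma(\la+d(\xi,\cdot))^{4-n}$.

$(b)$ If $n\geq2k+4$, there is $\kappa=\kappa(n,k)>0$ such that
\[
\max_{t\geq0}J(tB)=\mu_\infty-\big(\kappa|W(\xi)|^2+o(1)\big)\cdot
\begin{cases}\la^4\log(1/\la)&\text{if }n=2k+4,\\ \la^4&\text{if }n>2k+4.\end{cases}
\]
\end{lemma}

The sign of $\kappa$ is the main computation of \cite{MV}. The rest of the lemma is proved in the Appendix.

\section{Palais--Smale sequences whose weak limit changes sign}

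Fix an admissible pair $(\bar c,\nu_0)$, a number $c_*<\bar c$, and $0<\eps<(\bar c-c_*)/2$. For $r\geq0$ let
\[
\alpha(r):=\frac{\eps r}{1+r},\qquad\beta(r):=\eps\log(1+r),
\]
so that $0<\alpha'\leq\beta'$. We use two penalized functionals,
\[
E_1:=E-\alpha(a)-\alpha(b),\qquad E_2:=E-\beta(a)-\beta(b).
\]
The first keeps the energy below $\bar c$, and the second defines the minimax levels. Let $\X_*:=\{E_1\leq c_*\}$. On this set $E_2\leq c_*$ and $E<\bar c$. Let $\Gamma_\nu$ be the class of compact symmetric subsets of $\X_*$ of genus at least $\nu$, and set
\[
c_\nu:=\inf_{X\in\Gamma_\nu}\max_XE_2.
\]

\begin{proposition}\label{PS}
Let $\nu\geq\nu_0$ and assume that $\Gamma_\nu\neq\emptyset$. Then $-\infty<c_\nu\leq c_*$, and there are $(w_j,a_j,b_j)\in\N$ such that $w_j\rightharpoonup w$ in $H$, $(a_j,b_j)\to(a,b)$ and
\[
I(w_j,a_j,b_j)-\beta(a_j)-\beta(b_j)\to c_\nu,\qquad\nabla_wI(w_j,a_j,b_j)\to0.
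\]
The limit solves \eqref{shifted}, with $\frac kn\|w\|^2\leq\bar c$, $y\neq0$, $z\neq0$, and
\begin{equation}\label{alternative}
(1+a)\int_My^{p-1}\leq\eps\ \text{ if }a>0,\qquad(1+b)\int_Mz^{p-1}\leq\eps\ \text{ if }b>0.
\end{equation}
If $c_\nu=c_{\nu+1}$ and $\ell\in H^*$ is given, the sequence can be chosen so that $\ell(w)=0$.
\end{proposition}

\begin{proof}
Lemma \ref{link} gives $c_\nu\geq-2\beta(a_0)$. Define
\[
v(\rho,r):=(\alpha'(r)-\rho)^+-\min\{r,1\}\,(\rho-\beta'(r))^+.
\]
At most one of the two terms is nonzero. Considering each of them in turn, we find
\[
(\rho-\alpha'(r))\,v\leq-v^2,\qquad(\rho-\beta'(r))\,v\leq-v^2.
\]
So the vector field $V:=\big(-\nabla_uE,\ v(\partial_aE,a),\ v(\partial_bE,b)\big)$ satisfies
\begin{equation}\label{descent}
E_i'[V]\leq-\|V\|^2,\qquad i=1,2.
\end{equation}
It is locally Lipschitz and commutes with the involution. It does not point out of $\X$, because $v(\rho,0)\geq0$. By \eqref{coercive} and \eqref{gradE} it is bounded on $\X_*$. Hence it generates a semiflow $\varphi_t:\X_*\to\X_*$, defined for all $t\geq0$ and commuting with the involution.

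We now argue as in the quantitative deformation lemma \cite[Lemma 2.3]{Wi}. Write $c:=c_\nu$. If $c_\nu=c_{\nu+1}$ and $\ell$ is given, we may assume that $\|\ell\|\leq1$; otherwise take $\ell:=0$. We claim that there are $\zeta_j=(u_j,a_j,b_j)\in\X_*$ with
\begin{equation}\label{claim}
E_2(\zeta_j)\to c,\qquad V(\zeta_j)\to0,\qquad\ell(u_j)\to0.
\end{equation}
If not, there is $\delta\in(0,1)$ such that $\|V\|\geq\delta$ on
\[
\mathcal Z:=\{\zeta\in\X_*:\ |E_2(\zeta)-c|\leq\delta,\ |\ell(u)|\leq2\delta\}.
\]
Put $\eta:=\delta^2/3$. There is $X\in\Gamma_\nu$ on which $E_2\leq c+\eta$ and $|\ell(u)|\leq\delta$. For $\ell=0$ this is the definition of $c_\nu$. Otherwise choose $X'\in\Gamma_{\nu+1}$ with $\max_{X'}E_2\leq c+\eta$ and let $X:=X'\cap\{|\ell(u)|\leq\delta\}$. The set $X'\cap\{|\ell(u)|\geq\delta\}$ has genus at most one, so $\gen(X)\geq\nu$.

Let $\zeta\in X$ and suppose that $E_2(\varphi_t\zeta)>c-\eta$ for all $t\in[0,1]$. Either the trajectory stays in $\mathcal Z$ up to time $1$, or it covers a length at least $\delta$ in $\mathcal Z$ before $|\ell(u)|$ reaches $2\delta$. In both cases \eqref{descent} shows that $E_2$ drops by at least $\delta^2>2\eta$, which is impossible. Hence $E_2\leq c-\eta$ on $\varphi_1(X)\in\Gamma_\nu$. This contradicts the definition of $c$ and proves \eqref{claim}.

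Let $(w_j,a_j,b_j):=\pi(\zeta_j)$. The numbers $t_{\zeta_j}=\|w_j\|$ are bounded and bounded away from zero, so $\nabla_wI(w_j,a_j,b_j)\to0$. The shifts are bounded because $\beta(a_j)+\beta(b_j)\leq\bar c-c+o(1)$ and $\beta$ is unbounded. Pass to a subsequence with $w_j\rightharpoonup w$ and $(a_j,b_j)\to(a,b)$. Then $\ell(w)=0$, and $\frac kn\|w\|^2\leq\bar c$ by \eqref{coercive}. Moreover $y_j^{p-1}\to y^{p-1}$ and $z_j^{p-1}\to z^{p-1}$, strongly in $L^1(M)$ and weakly in $L^q(M)$. Therefore \eqref{shifted} holds, and $v(\int y^{p-1},a)=0$. The last identity says that $\int y^{p-1}\geq\alpha'(a)>0$, and that $\int y^{p-1}\leq\beta'(a)$ if $a>0$. The same applies to $z$ and $b$.
\end{proof}

\section{Ruling out concentration below two bubbles}

In this section we show that the inequalities in \eqref{alternative} cannot occur for small $\eps$. Put
\[
s:=\frac{p-1}{p-2}=\frac{n+2k}{4k},\qquad N_\la(h):=\la^{2k}|h|_\infty+\la^{2k-n/s}|h|_s,
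\]
and note that $q<s<n/2k$. Given $x_j\in M$ and $\la_j\to0$, we write $\widetilde f(x):=f(\exp_{x_j}(\la_jx))$.

\begin{lemma}\label{scale}
$(a)$ $\la^i|\nabla^iKh|_\infty\leq CN_\la(h)$ for $i=0,1,2$ and $0<\la<1$.

$(b)$ If $N_{\la_j}(h_j)\leq C$, then along a subsequence $\la_j^{2k}\widetilde h_j$ converges weakly$^*$ in $L^\infty_{loc}$ to some $h$, and $\widetilde{Kh_j}\to K_0h$ in $C^1_{loc}(\R^n)$.

$(c)$ If $N_{\la_j}(h_j)\leq C$ and $|h_j|_{n/2k}\to0$, then $|Kh_j|_\infty\to0$.
\end{lemma}

\begin{proof}
Let $0<\rho\leq1$ and split the integral defining $\la^i\nabla^iKh(x)$ according to the distance $d$ to $x$. By (F1) and H\"older's inequality, the region $d<\rho\la$ contributes at most $C\rho^{2k-i}N_\la(h)$, and the region $d>\la/\rho$ at most $C\rho^{n/s-2k}N_\la(h)$. For $i=0$ the region in between contributes at most $C_\rho|h|_{n/2k}$. Taking $\rho=1$ gives $(a)$, and letting $\rho\to0$ gives $(c)$. For $(b)$, the far region is uniformly negligible, and on the rest the rescaled kernel converges in $L^1$ to that of $K_0$, by (F1). This gives pointwise convergence, which $(a)$ improves to convergence in $C^1_{loc}$.
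\end{proof}

\begin{proposition}\label{compact}
Assume that $\bar c<\mu_1+\mu_\infty$, or that $\bar c<2\mu_\infty$ and $n\leq2k+7$. There is $\eps_0>0$ such that every solution of \eqref{shifted} with $a,b\geq0$, $y\neq0$, $z\neq0$ and $\frac kn\|w\|^2\leq\bar c$ satisfies
\[
(1+a)\int_My^{p-1}>\eps_0\qquad\text{and}\qquad(1+b)\int_Mz^{p-1}>\eps_0.
\]
\end{proposition}

\begin{proof}
By symmetry it is enough to prove the first inequality. Suppose that $(w_j,a_j,b_j)$ are solutions as in the statement and that
\begin{equation}\label{small}
(1+a_j)\int_My_j^{p-1}\to0.
\end{equation}
They belong to $\E$, so Lemma \ref{mass} gives $\liminf\frac knm(y_j)\geq\mu_\infty$ and $\frac knm(z_j)\geq\mu_1$. By \eqref{nehari}, this settles the case $\bar c<\mu_1+\mu_\infty$. In the other case there is $\delta>0$ such that, for large $j$,
\begin{equation}\label{masses}
m(y_j)\leq2A-\delta,\qquad m(z_j)\leq A-\delta.
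\end{equation}
We reach a contradiction in five steps, passing to subsequences when needed.

\smallskip
\noindent\textbf{Step 1: The negative part is bounded.}
Suppose that $\max z_j=z_j(x_j)=:\la_j^{-\gamma}\to\infty$, and put $h_j:=\la_j^\gamma z_j^{p-1}$. We have $\la_j^{2k}|h_j|_\infty=1$ and $\la_j^{2k-n/q}|h_j|_q=m(z_j)^{1/q}$, so $N_{\la_j}(h_j)\leq C$ by interpolation. Let $h\geq0$ be the limit given by Lemma \ref{scale}$(b)$. By \eqref{sub}, $\la_j^\gamma z_j\leq Kh_j$. Hence $K_0h(0)\geq1$ and $h\leq(K_0h)^{p-1}$. It follows from (F2) that
\[
0<\int h^q\leq\int hK_0h\leq S^{-1}|h|_q^2,
\]
so $\int h^q\geq A$. But $\int h^q\leq\liminf m(z_j)\leq A-\delta$. Therefore $(z_j)$ is bounded in $L^\infty(M)$.

As $m(z_j)$ is bounded away from zero, so is $\int z_j^{p-1}$. By (F1), the functions $f_j:=K(z_j^{p-1})$ satisfy
\begin{equation}\label{f}
\|f_j\|_{C^2}\leq C,\qquad f_j\geq C^{-1}\ \text{ on }M.
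\end{equation}
We rewrite \eqref{shifted} as
\begin{equation}\label{rep}
w_j-a_j=K(y_j^{p-1})-f_j-a_j.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The profile of the positive part.}
By \eqref{small}, $\max y_j\geq m(y_j)/\int y_j^{p-1}\to\infty$. Let $\xi_j$ be a maximum point of $w_j$ and define $\la_j\to0$ by $y_j(\xi_j)=\la_j^{-\gamma}$. From now on we rescale at $(\xi_j,\la_j)$, and we denote by $\Omega_{j,R}$ the ball of radius $R\la_j$ centered at $\xi_j$.

As in Step 1, $N_{\la_j}(\la_j^\gamma y_j^{p-1})\leq C$. By Lemma \ref{scale}$(a)$, \eqref{f} and \eqref{rep}, the functions $Y_j:=\la_j^\gamma(\widetilde w_j-a_j)$ have bounded gradients, and $Y_j(0)=1$. Thus $\int y_j^{p-1}\geq C^{-1}\la_j^\gamma$, and \eqref{small} gives $\la_j^\gamma a_j\to0$. Lemma \ref{scale}$(b)$ now shows that $Y_j\to Y$ in $C^1_{loc}$, where
\[
Y=K_0\big((Y^+)^{p-1}\big),\qquad Y(0)=\max Y=1,\qquad Y^+\in L^p(\R^n).
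\]
By (F2), $Y=U$.

\smallskip
\noindent\textbf{Step 3: There is no other mass.}
We claim that
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{j\to\infty}\int_{M\setminus\Omega_{j,R}}y_j^p=0.
\end{equation}
Choose $R_j\to\infty$ so slowly that $R_j\la_j\to0$ and $Y_j^+\mathbf 1_{\{|x|<R_j\}}\to U$ in $L^p(\R^n)$. Let $y_j'$ be equal to $y_j$ on $\Omega_{j,R_j}$ and to zero elsewhere, and let $y_j'':=y_j-y_j'$. It suffices to show that $m(y_j'')\to0$. We have $m(y_j')\to A$, so $\limsup m(y_j'')\leq A-\delta$ by \eqref{masses}. From \eqref{sub},
\[
m(y_j'')\leq D(y_j'')+\int_M(y_j'')^{p-1}K\big((y_j')^{p-1}\big).
\]
Fix $R$. The part of $y_j'$ outside $\Omega_{j,R}$ contributes at most $C(\int_{|x|>R}U^p)^{1/q}+o(1)$ to the last integral. The part inside $\Omega_{j,R}$ generates a potential bounded by $C_R\la_j^\gamma d(\xi_j,\cdot)^{-2\gamma}$ outside $\Omega_{j,R_j}$, and the $L^p$ norm of this bound there is $O(R_j^{-\gamma})$. So the last integral tends to zero. Lemma \ref{mass}$(b)$ yields
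\[
m(y_j'')\Big(1-\big(m(y_j'')/A\big)^{2k/n}\Big)\leq o(1),
\]
and therefore $m(y_j'')\to0$.

\smallskip
\noindent\textbf{Step 4: An integral bound.}
Define $r>1$ by $\frac1r=\frac1{p-1}+\frac{2k}n$. By (F1) and the Hardy--Littlewood--Sobolev inequality, $K$ is bounded from $L^r(M)$ to $L^{p-1}(M)$. Using \eqref{sub} and H\"older's inequality we obtain
\[
|y_j|_{p-1}\leq C\big|y_j^{p-1}\mathbf 1_{\Omega_{j,R}}\big|_r+C\Big(\int_{M\setminus\Omega_{j,R}}y_j^p\Big)^{2k/n}|y_j|_{p-1}.
\]
By \eqref{tail} we can fix $R$ so that the last term is absorbed for large $j$. The first term on the right is at most $C_R\la_j^{n/(p-1)-\gamma}$. Hence $\int y_j^{p-1}\leq C\la_j^\gamma$.

Fix a cut-off $\chi$ and set $B_j:=B^\chi_{\xi_j,\la_j}$. By \eqref{Bbound}, $B_j$ satisfies the same integral bound, and it also satisfies \eqref{tail}. Since $s(p-2)=p-1$ and $n-\gamma=2ks$, we conclude that
\begin{equation}\label{N}
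N_{\la_j}\big(y_j^{p-2}+B_j^{p-2}\big)\leq C.
\end{equation}

\smallskip
\noindent\textbf{Step 5: The linearized equation.}
This is where we use that $n\leq2k+7$, that is, $\gamma<4$. By Lemma \ref{bubble}$(a)$,
\[
N_{\la_j}(PB_j-B_j^{p-1})\leq C\big(\la_j^{4-\gamma}+\la_j^{n/q-n/s}\big)|\log\la_j|\to0.
\]
So $e_j:=B_j-K(B_j^{p-1})$ satisfies $|e_j|_\infty+\la_j|\nabla e_j|_\infty\to0$, by Lemma \ref{scale}$(a)$. Put
\[
\phi_j:=w_j-a_j-B_j,\qquad t_j:=1+a_j+|\phi_j|_\infty,\qquad h_j:=\frac{y_j^{p-1}-B_j^{p-1}}{t_j}.
\]
The choice of $\xi_j$ and $\la_j$ gives $\phi_j(\xi_j)=0$ and $\nabla\phi_j(\xi_j)=0$. By \eqref{rep},
\begin{equation}\label{phi}
\frac{\phi_j}{t_j}=Kh_j-\frac{f_j+a_j+e_j}{t_j}.
\end{equation}
Since $y_j=(B_j+\phi_j)^+$, we have
\begin{equation}\label{h}
|h_j|\leq(p-1)\big(y_j^{p-2}+B_j^{p-2}\big)\frac{|\phi_j|}{t_j},
\end{equation}
and $N_{\la_j}(h_j)\leq C$ by \eqref{N}. Let $\sigma:=\lim(f_j(\xi_j)+a_j)/t_j$. Lemma \ref{scale}$(b)$, \eqref{f} and \eqref{phi} show that $\widetilde\phi_j/t_j$ converges in $C^1_{loc}$ to a function $\psi$ with $|\psi|\leq1$. Both $\la_j^\gamma\widetilde y_j$ and $\la_j^\gamma\widetilde B_j$ tend to $U$ locally uniformly. So $\la_j^{2k}\widetilde h_j\to(p-1)U^{p-2}\psi$, by the mean value theorem. Therefore
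\begin{equation}\label{limit}
\psi=K_0\big((p-1)U^{p-2}\psi\big)-\sigma,\qquad\psi(0)=0,\qquad\nabla\psi(0)=0.
\end{equation}

Multiply \eqref{limit} by $(p-1)U^{p-2}Z$ and integrate. Fubini's theorem applies because $|Z|\leq CU$ and $K_0(U^{p-1})=U$. As $K_0((p-1)U^{p-2}Z)=Z$, the terms containing $\psi$ cancel, and
\[
0=\sigma\int(p-1)U^{p-2}Z=\sigma\,\frac d{d\la}\Big|_{\la=1}\int U_\la^{p-1}=\sigma\gamma\int U^{p-1}.
\]
Thus $\sigma=0$. Since $a_j\geq0$ and $f_j\geq C^{-1}$, it follows that $t_j\to\infty$ and $a_j/t_j\to0$. Hence
\begin{equation}\label{one}
|\phi_j|_\infty/t_j\to1.
\end{equation}

On the other hand, by (F3), $\psi$ is a linear combination of $Z,\partial_1U,\dots,\partial_nU$. The conditions at the origin in \eqref{limit} force $\psi=0$. By \eqref{h}, the $L^{n/2k}$ norm of $h_j$ on $\Omega_{j,R}$ then tends to zero for every $R$. Its norm outside $\Omega_{j,R}$ is controlled by \eqref{h} and by \eqref{tail} for $y_j$ and $B_j$. So $|h_j|_{n/2k}\to0$, and $|Kh_j|_\infty\to0$ by Lemma \ref{scale}$(c)$. Now \eqref{phi} gives $|\phi_j|_\infty/t_j\to0$, contradicting \eqref{one}.
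\end{proof}

\section{A criterion for the existence of nodal solutions}

\begin{theorem}\label{criterion}
Let $\omega:\Sp^{L-1}\to H\setminus\{0\}$ be continuous and odd, and put
\[
c_*:=\max\{J(t\omega(\theta)):t\geq0,\ \theta\in\Sp^{L-1}\}.
\]
Assume one of the following:
\begin{itemize}
\item[(A)] $L\geq2$ and $c_*<\mu_1+\mu_\infty$;
\item[(B)] $L\geq3$, $c_*<2\mu_\infty$ and $n\leq2k+7$.
\end{itemize}
Then \eqref{P} has a least-energy sign-changing solution. In case {\rm(B)} it has at least $(L-2)/2$ pairs of sign-changing solutions with energy less than $2\mu_\infty$. It has at least $L-2$ such pairs if, in addition, no sign-changing solution has energy less than $\mu_\infty$.
\end{theorem}

\begin{proof}
Choose $\bar c>c_*$ below the corresponding threshold, and let $\nu_0=2$ in case (A) and $\nu_0=3$ in case (B). Take $\eps_0$ from Proposition \ref{compact} and fix $0<\eps<\min\{\eps_0,(\bar c-c_*)/2\}$. By the Borsuk--Ulam theorem, the set of points $(\omega(\theta)/\|\omega(\theta)\|,0,0)$ belongs to $\Gamma_L$. So Proposition \ref{PS} applies for $\nu_0\leq\nu\leq L$. Comparing \eqref{alternative} with Proposition \ref{compact}, we see that $a=b=0$. Hence the weak limit $w$ belongs to the set $\mathcal K$ of sign-changing solutions of \eqref{P} with $J(w)=\frac kn\|w\|^2\leq\bar c$.

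Proposition \ref{compact}, with $a=b=0$, shows that the positive and negative parts of the elements of $\mathcal K$ are bounded away from zero in $L^{p-1}(M)$. A weak limit of solutions is a solution, and $H$ embeds compactly in $L^{p-1}(M)$. So $\mathcal K$ is weakly compact, and $\|\cdot\|$ attains its minimum on it. A minimizer is a least-energy sign-changing solution.

Now assume (B) and suppose that $\mathcal K$ consists of a finite number $N$ of pairs. Choose $\ell\in H^*$ with no zeros in $\mathcal K$. The last assertion of Proposition \ref{PS} implies that
\[
c_3<c_4<\dots<c_L\leq c_*.
\]
Let $(w_j,a_j,b_j)$ be the sequence associated with $c_\nu$. Since $a_j,b_j\to0$, $(w_j)$ is a Palais--Smale sequence for $J$ at the level $c_\nu$. By Struwe's decomposition for polyharmonic operators \cite{Maz2}, $c_\nu$ is the sum of $J(w)$ and the energies $\frac kn\int|V_i|^p$ of finitely many nontrivial solutions $V_i\in D^{k,2}(\R^n)$ of $(-\Delta)^kV=|V|^{p-2}V$. By (F2), a solution of one sign has energy $\mu_\infty$. A sign-changing one has energy at least $2\mu_\infty$, because its positive and negative parts satisfy the Euclidean form of \eqref{sub}. As $c_\nu<2\mu_\infty$, either $c_\nu=J(w)$, or else $c_\nu=J(w)+\mu_\infty$ and $J(w)<\mu_\infty$. Each pair in $\mathcal K$ thus accounts for at most two of the $L-2$ levels, and for at most one if its energy is at least $\mu_\infty$. This gives both lower bounds for $N$.
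\end{proof}

\section{The test functions}

In this section $n\geq2k+4$ and $M$ is not locally conformally flat, so that $W\not\equiv0$.

\subsection{A sphere of pairs of bubbles}

Let $\mathcal G$ be the open set of those $v\in H\setminus\{0\}$ for which $\max_tJ(tv)<\mu_\infty$. Since $P$ is a local operator, any $v_1,v_2\in\mathcal G$ with disjoint supports satisfy
\begin{equation}\label{disjoint}
J(t_1v_1+t_2v_2)=J(t_1v_1)+J(t_2v_2)<2\mu_\infty\qquad\text{for all }t_1,t_2\in\R.
\end{equation}

\begin{lemma}\label{sphere}
There is a continuous odd map $\omega:\Sp^{n+1}\to H\setminus\{0\}$ such that $J(t\omega(\theta))<2\mu_\infty$ for all $t\geq0$ and $\theta\in\Sp^{n+1}$.
\end{lemma}

\begin{proof}
Use a chart to identify a compact subset of $\{W\neq0\}$ with the closed ball of radius $4$ in $\R^n$, and write $O_r(x)$ for the open balls in this chart. Choose a cut-off $\chi_0$ such that $B^{\chi_0}_{x,\la}$ is supported in $O_{1/2}(x)$ whenever $|x|\leq3$. By Lemma \ref{bubble}$(b)$ there is $\la_0$ such that $B^{\chi_0}_{x,\la}\in\mathcal G$ for $|x|\leq3$ and $\la\leq\la_0$. Put $v_x:=B^{\chi_0}_{x,\la_0}$.

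Let $\eta\in C_c^\infty(O_2(0))$ be equal to $1$ on $O_1(0)$. For $|x|\leq1$ and $0<r<1/4$ set
\[
v_x':=\Big(1-\eta\Big(\frac{\cdot+x}r\Big)\Big)v_x.
\]
We have $\|v_x'-v_x\|\leq Cr^\gamma$, so we can fix $r$ such that $v_x'\in\mathcal G$ for all $|x|\leq1$. The function $v_x'$ vanishes on $O_r(-x)$, and it equals $v_x$ when $|x|=1$.

Next choose a cut-off $\chi_1$ such that $B^{\chi_1}_{x,\la}$ is supported in $O_{r/2}(x)$ for $|x|\leq1$. By Lemma \ref{bubble}$(b)$ there is $\la_1\leq\la_0$ such that $B^\chi_{x,\la_1}\in\mathcal G$ for all $|x|\leq1$ and all $\chi$ on the segment from $\chi_0$ to $\chi_1$. Decrease $\la$ from $\la_0$ to $\la_1$, and then move $\chi$ along this segment. This gives a homotopy $v_{x,\tau}\in\mathcal G$, $\tau\in[0,1]$, supported in $O_{1/2}(x)$, with $v_{x,0}=v_x$ and with $v_{x,1}$ supported in $O_{r/2}(x)$.

Identify $\Sp^n$ with the boundary of the cylinder $\{|x|\leq1\}\times[-1,1]$, and define
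\[
\omega_0(x,\tau):=v_{x,\tau}\ \text{ if }\tau\geq0,\qquad\omega_0(x,\tau):=v_x'\ \text{ if }\tau\leq0.
\]
Then $\omega_0:\Sp^n\to\mathcal G$ is continuous, and the supports of $\omega_0(\theta)$ and $\omega_0(-\theta)$ are disjoint. Indeed, on the lateral surface they lie in $O_{1/2}(x)$ and $O_{1/2}(-x)$. On the top and bottom faces, $v_{x,1}$ is supported in $O_{r/2}(x)$ and $v'_{-x}$ vanishes on $O_r(x)$.

Finally, let $v_*:=v_{x_*}$ with $|x_*|=3$. Its support is disjoint from that of every $\omega_0(\theta)$. On $\Sp^n\times[-2,2]$ define
\[
\omega(\theta,\tau):=
\begin{cases}
(1+\tau)\,\omega_0(\theta)-(1-\tau)\,\omega_0(-\theta)&\text{if }|\tau|\leq1,\\
2(2-\tau)\,\omega_0(\theta)+(\tau-1)\,v_*&\text{if }1\leq\tau\leq2,\\
-\omega(-\theta,-\tau)&\text{if }-2\leq\tau\leq-1.
\end{cases}
\]
This map is continuous and odd, and it does not depend on $\theta$ when $\tau=\pm2$. So it is defined on the suspension $\Sp^{n+1}$ of $\Sp^n$. Each of its values is a nontrivial combination of two elements of $\mathcal G$ with disjoint supports, and \eqref{disjoint} completes the proof.
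\end{proof}

\subsection{A ground state and a bubble}

By \cite[Theorem 1.1]{MV}, equation \eqref{P} has a positive solution $u_0\in C^{2k}(M)$ with $J(u_0)=\mu_1$. Fix a cut-off $\chi$ and a point $\xi$ with $W(\xi)\neq0$, and put $B:=B^\chi_{\xi,\la}$. The next estimate is of the type used in \cite{AH,HPP,CPP}.

\begin{lemma}\label{plane}
If $n\geq2k+9$ and $\la$ is small, then $\max_{t_1,t_2\in\R}J(t_1u_0+t_2B)<\mu_1+\mu_\infty$.
\end{lemma}

\begin{proof}
By \eqref{Bbound}, $\int_M(B+B^{p-1})=O(\la^\gamma)$. In particular $\langle u_0,B\rangle=\int u_0^{p-1}B=O(\la^\gamma)$. Using $\big||X+Y|^p-|X|^p-|Y|^p\big|\leq C(|X|^{p-1}|Y|+|X||Y|^{p-1})$ for $X,Y\in\R$, and Young's inequality, we obtain
\begin{align*}
J(t_1u_0+t_2B)\leq{}&\frac{t_1^2}2\big(\|u_0\|^2+C\la^\gamma\big)-\frac{|t_1|^p}p\big(|u_0|_p^p-C\la^\gamma\big)\\
&+\frac{t_2^2}2\big(\|B\|^2+C\la^\gamma\big)-\frac{|t_2|^p}p\big(|B|_p^p-C\la^\gamma\big).
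\end{align*}
The maximum of the right-hand side is $\mu_1+\max_tJ(tB)+O(\la^\gamma)$. Since $\gamma>4$, the claim follows from Lemma \ref{bubble}$(b)$.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{multi}}

If $2k+4\leq n\leq2k+7$, Lemma \ref{sphere} verifies hypothesis (B) of Theorem \ref{criterion} with $L=n+2$. This gives a least-energy sign-changing solution, and at least $\lceil n/2\rceil$ pairs of sign-changing solutions with energy less than $2\mu_\infty$. Every sign-changing solution has energy at least $2\mu_1$, so there are at least $n$ pairs when $2\mu_1\geq\mu_\infty$.

If $n\geq2k+9$, the functions $u_0$ and $B$ are linearly independent. By Lemma \ref{plane}, the map $(t_1,t_2)\mapsto t_1u_0+t_2B$ on $\Sp^1$ verifies hypothesis (A). \qed

\begin{remark}[The remaining cases]\label{rem}
When $n=2k+8$, the interaction $\la^\gamma$ and the Weyl correction $\la^4$ have the same order. The proof of Lemma \ref{plane} then breaks down, and the term $e_j$ in \eqref{phi} need not tend to zero. This dimension is left open. We also do not treat the cases where $n\leq2k+3$ or $M$ is locally conformally flat, in which Lemma \ref{sphere} is not available. For the second-order equation in dimensions $n\leq5$, metrics near the round one admit no nodal solution with energy below $2\mu_\infty$ \cite[Theorem 2.1]{PV2}. This suggests that the bound $n\geq2k+4$ is the natural one for solutions in that energy range.
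\end{remark}

\appendix

\section{The estimates for a bubble}

We prove Lemma \ref{bubble}. Related estimates can be found in \cite{MV,MP}. By conformal covariance, $P_g(\Lambda_\xi\varphi)=\Lambda_\xi^{p-1}P_{g_\xi}\varphi$, so we may work with $g_\xi$ and $\chi U_\la$. Choose $r>0$ such that $\chi=1$ on $[0,r]$ for all the cut-offs under consideration. On $\{|x|\geq r\}$, the function $\chi U_\la$ and its derivatives are $O(\la^\gamma)$.

The GJMS operator is given by a universal polynomial formula in the curvature and its covariant derivatives \cite{GJMS}. Write $P_{g_\xi}=\sum_{|\alpha|\leq2k}A_\alpha(x)\partial^\alpha$ in normal coordinates at $\xi$. The Taylor coefficient of degree $l$ of $A_\alpha$ is a universal $O(n)$-equivariant polynomial in the tensors $\nabla^i\Rm(\xi)$. By scaling it has weight $l+2k-|\alpha|$, where $\nabla^i\Rm$ has weight $i+2$. Let $P^{(j)}$ be the sum of the terms of weight $j$. Then $P^{(0)}=(-\Delta)^k$ and $P^{(1)}=0$. Since $|\nabla^iU_\la|\leq C\la^\gamma(\la+|x|)^{2k-n-i}$, Taylor's formula gives
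\begin{equation}\label{taylor}
\Big|P_{g_\xi}U_\la-\sum_{j\leq l}P^{(j)}U_\la\Big|\leq C\la^\gamma(\la+|x|)^{l+1-n}\qquad\text{for }|x|\leq r,\ l=3,4,
\end{equation}
uniformly in $\xi$.

The operators $P^{(2)}$ and $P^{(3)}$ are linear in $\Rm(\xi)$ and $\nabla\Rm(\xi)$, respectively. As $U_\la$ is radial, $P^{(2)}U_\la$ and $P^{(3)}U_\la$ are combinations, with radial coefficients, of complete contractions of these tensors with copies of $x$. By the symmetries of the curvature and the Bianchi identity, such contractions are multiples of
\[
R,\qquad\Ric(x,x),\qquad\nabla_xR,\qquad(\nabla_x\Ric)(x,x),
\]
where $R$ is the scalar curvature. All four vanish at the center of conformal normal coordinates \cite[Section 5]{LP}. Hence $P^{(2)}U_\la=P^{(3)}U_\la=0$, and \eqref{taylor} with $l=3$ proves $(a)$.

For $(b)$, let $n\geq2k+4$. Using $\det g_\xi=1+O(|x|^{n+5})$ and \eqref{taylor} with $l=4$, we find $|B|_p^p=A+O(\la^n)$ and
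\[
\|B\|^2=A+\la^4\int_{|x|<r/\la}UP^{(4)}U\,dx+O\Big(\la^{2\gamma}+\la^{2\gamma}\int_{|x|<r}(\la+|x|)^{2k+5-2n}dx\Big).
\]
The error term is $O(\la^4)$ if $n=2k+4$ and $O(\la^5|\log\la|)$ otherwise. The average of $UP^{(4)}U$ over a sphere centered at $0$ is a scalar invariant of weight $4$. It is therefore a combination of $\Delta R$, $R^2$, $|\Ric|^2$ and $|\Rm|^2$ at $\xi$. In conformal normal coordinates $\Ric(\xi)=0$ and $\Delta R(\xi)=-\frac16|W(\xi)|^2$. So this average equals $|W(\xi)|^2F(|x|)$, where $F$ is a bounded function depending only on $n$ and $k$, and
\[
F(t)=F_\infty t^{2k+4-2n}+O(t^{2k+3-2n})\qquad\text{as }t\to\infty.
\]
Since $\max_tJ(tB)=\frac kn(\|B\|^2/|B|_p^2)^{n/2k}$, this proves the uniform expansion in $(b)$ with some constant $\kappa=\kappa(n,k)$.

The same computation applies, with the same constant, to a metric with $\det g=1$ near $\xi$. For such a metric, \cite[Proposition 2.1]{MV} with $f\equiv1$ states that the coefficient of $|W(\xi)|^2\la^4$ in $\|B\|^2/|B|_p^2$, or that of $|W(\xi)|^2\la^4\log(1/\la)$ when $n=2k+4$, is negative. Hence $\kappa>0$. \qed

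\end{document}
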